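\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\uppercase{The quantum rainbow on a single crystalline plane with incoherent scattering included to all orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eikonal cross section of a crystalline plane is found near the rainbow point without the continuous potential approximation and without expansion in $Z\alpha$. It equals the squared Airy function averaged over an explicit Moli\`ere distribution, with an error bound uniform in the coupling. For a given element, the Airy law fails as the thickness $L_z$ grows. The peak scales as $L_z^{-3/4}(\ln L_z)^{-1/4}$ instead of $L_z^{-2/3}$, and the decay into the shadow follows a power law with exponent $-5/2$. The supernumerary maxima of the limiting profile disappear at a sharp threshold.
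\end{abstract}

\section*{Introduction}

Since the work of Ter-Mikaelyan \cite{TM}, the interaction of fast particles with a crystal has been divided into coherent and incoherent parts. At small angles to a crystalline plane the coherent part is described by Lindhard's continuous potential \cite{Lin}, and the eikonal approximation \cite{Gl,AS} allows both parts to be treated beyond perturbation theory. An extremum of the classical deflection produces a rainbow, whose quantum form is given by the Airy function \cite{FW}. Shul'ga and Koriukina \cite{SK} obtained this form for a single plane of atoms. They kept only the term linear in the atomic phase and left the influence of incoherent scattering open.

This paper determines that influence. Theorem 1 gives the cross section near the rainbow with all orders of the atomic phase retained, and with an error smaller than the peak by a power of the thickness. It yields a necessary and sufficient condition for the Airy formula of \cite{SK}, together with the laws that replace this formula when the condition fails. Theorem 2 shows that the quantum oscillations are lost at a definite ratio of the incoherent width to the Airy width.

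\section{The problem formulation}

We use the model of \cite{SK}. We put $\hbar=1$ and measure lengths in units of the screening radius $R$. A particle moves along the $z$ axis, parallel to a plane of $N$ independently placed atoms. Their $y$ coordinates are uniform on an interval of length $L_y$, and their $x$ coordinates have the thermal distribution
\[
f(x)=(2\pi u^2)^{-1/2}e^{-x^2/2u^2}.
\]
An atom with a screened Coulomb potential produces the phase $\chi(\vec\rho)=2\eta K_0(\rho)$, where $\eta=Z\alpha c/v$. Reversing the sign of the charge replaces $q_x$ by $-q_x$ and leaves the averaged cross section unchanged, so we take $0<\eta\le1$. The thickness enters through
\[
\lambda=N/L_y,\qquad A=\eta\lambda .
\]
In ordinary units $\lambda=nRL_z$, where $n$ is the density of atoms in the plane.

Two earlier works go beyond the linear term in this problem. In \cite{Eik} the averaged exponent was expanded to second order in the atomic phase and in the distance between two rays. The resulting cross section is infinite at the rainbow, and the second-order coefficient diverges logarithmically for the screened Coulomb potential. Omelchenko \cite{Om} kept the full dependence of the quadratic term on the coordinates, for planes without thermal vibrations, and evaluated the cross section numerically.

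Several of our ingredients are known. The averaging of the exponential is that of \cite{Gl,Eik}. The multiple scattering law is due to Moli\`ere \cite{Mol}, and in amorphous matter its screening angle contains the Bethe--Maximon function \cite{KVT}. Multiple scattering near crystalline planes was studied in \cite{LP}, and a position-dependent correction to the Coulomb logarithm for classically moving particles was derived in \cite{Tikh}. Gaussian smoothing of Airy fringes also occurs in matter-wave interference \cite{MW}. Our task is to derive the combined law from the microscopic amplitude, with its parameters and its accuracy.

\section{The differential scattering cross section}

The eikonal amplitude is
\[
a=\frac{i}{2\pi}\int d^2\rho\,e^{i\vec q\vec\rho}\,[1-S(\vec\rho)],\qquad S=e^{i\Phi},\qquad \Phi=\sum_j\chi(\vec\rho-\vec\rho_j).
\]
As in \cite{SK}, we integrate over $q_y$, and we write $q=q_x$. By Parseval's formula the result is $(2\pi)^{-1}\int dy\,|\int dx\,e^{iqx}(1-S)|^2$.

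Let $L_y\to\infty$ at fixed $\lambda$. Averages of products of $S$ and $S^*$ have the form $(1+I/L_y)^N$, where $I$ is a one-atom integral, and tend to $e^{\lambda I}$. These limits are the averages for a Poisson distribution of atoms. The bound $\langle|1-S|^2\rangle\le\langle\Phi^2\rangle$ decays exponentially away from the target. It justifies the limit under the integrals and shows that the edges contribute $O(1)$. Thus
\begin{equation}\label{w}
w(q)\equiv\lim_{L_y\to\infty}\frac1{L_y}\Big\langle\frac{d\sigma}{dq_x}\Big\rangle=\frac{\|\tilde a\|^2}{2\pi},\qquad \tilde a=\int dx\,e^{iqx}[1-S(x)],
\end{equation}
where $S(x)=S(x,0)$ and $\|\cdot\|^2=\langle|\cdot|^2\rangle$ is the Poisson average. Exactly,
\begin{equation}\label{two}
\langle S(x+\tfrac\xi2)S^*(x-\tfrac\xi2)\rangle=\exp\big\{iA[V(x+\tfrac\xi2)-V(x-\tfrac\xi2)]-\Omega(x,\xi)\big\},
\end{equation}
with
\begin{gather}
V(x)=2\pi\int dx'f(x-x')e^{-|x'|},\nonumber\\
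\Omega(x,\xi)=\lambda\int d^2r\,f(x-r_x)\,h(2\eta k),\qquad h(t)=1+it-e^{it},\label{Om}\\
k=K_0(|\vec r+\tfrac\xi2\vec e_x|)-K_0(|\vec r-\tfrac\xi2\vec e_x|).\nonumber
\end{gather}
Here $AV$ is the phase of the continuous potential, and $\re\Omega\ge0$. The approximation of \cite{SK} is $\Omega=0$. The quadratic approximation is $h(t)=t^2/2$.

Below, $C$ and $c$ denote positive constants independent of $A$, $\eta$ and $q$. For $0<\xi\le1$ we write $B=O_*(m)$ if every derivative $(\xi\partial_\xi)^j\partial_x^lB$ is bounded by $C_{jl}m$. We put
\[
g(\xi)=A\eta\,\xi^2\ln(2/\xi).
\]
The following properties of $V$ and $\Omega$ are proved in Section 3.

\begin{lemma}\label{L1}
(a) $V'$ attains its minimum at a single point $x_m>0$, and $b=V'''(x_m)>0$.

(b) $\Omega=O_*(g\,e^{-|x|})$.

(c) For $x$ in a bounded interval,
\[
\Omega=\frac{4\pi A\eta f(x)}{\mu^2}\,[1-\mu\xi K_1(\mu\xi)]+O_*\big((\eta\xi+\xi^2)g\big),
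\]
where $\mu=\mu(x)$ is given by
\begin{equation}\label{mu}
\ln\mu=\sum_{j\ge1}\frac{\eta^2}{j(j^2+\eta^2)}-2\int_0^\infty\Big[e^{-t^2/2u^2}\cosh\frac{xt}{u^2}-1\Big]K_1(2t)\,dt .
\end{equation}
In particular, $\re\Omega\ge cg$ for small $\xi$.
\end{lemma}

In the rest of this section $\mu=\mu(x_m)$ and $f_m=f(x_m)$. Define
\[
q_R=-AV'(x_m),\qquad p=q-q_R,\qquad q_A=(Ab/2)^{1/3},
\]
\[
W=A^{1/3}+(A\eta\ln A)^{1/2},\qquad \Lambda=W+|p| .
\]
Let $P$ be the distribution of the sum of a Poisson number of independent momentum transfers. Their mean number is $\nu=4\pi A\eta f_m/\mu^2$, and each has the density $\frac12\mu^2(q'^2+\mu^2)^{-3/2}$. This is a projected Moli\`ere distribution, with characteristic function $e^{-\Omega_0(|\xi|)}$, where
\[
\Omega_0(\xi)=\nu[1-\mu\xi K_1(\mu\xi)].
\]

\begin{theorem}
Fix $u>0$ and $M>0$. As $A\to\infty$, uniformly for $0<\eta\le1$ and $-MW\le p\le A^{2/3}$,
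\begin{equation}\label{main}
w(q)=\frac{2\pi}{q_A^2}\int\Ai^2\Big(\frac{p-q'}{q_A}\Big)\,dP(q')+O\big(\Lambda^{1/2}A^{-3/2}\big).
\end{equation}
\end{theorem}

The peak has width of order $W$ and height of order $(AW)^{-1/2}$ (see Corollary 1). For $|p|\le MW$, the error relative to the peak is therefore $O(W/A)$, which is at most $O(\sqrt{\ln A/A})$. Replacing $P$ by a delta function gives formula (12) of \cite{SK}. The sum in \eqref{mu} is the Bethe--Maximon function, which the quadratic approximation misses.

The representation \cite{VS}
\[
\Ai^2(z)=\frac1{2\pi^{3/2}}\re\,e^{i\pi/4}\int_0^\infty t^{-1/2}e^{i(zt+t^3/12)}dt
\]
turns the leading term of \eqref{main} into a single integral:
\begin{equation}\label{w0}
w_0=\sqrt{\frac2{\pi Ab}}\,\re\,e^{i\pi/4}\int_0^\infty\frac{d\xi}{\sqrt\xi}\,e^{i\Psi_0},\qquad \Psi_0=p\xi+\frac{Ab\xi^3}{24}+i\Omega_0(\xi).
\end{equation}
The integrations can be interchanged because the truncated $t$ integrals are bounded uniformly in $z$, by van der Corput's lemma.

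We use the non-stationary phase estimate for complex phases (\cite{Hor}, Theorem 7.7.1, after rescaling). Suppose that on $[d/2,2d]$
\[
B=O_*(1),\qquad \Psi=O_*(\omega),\qquad \im\Psi\ge0,\qquad \xi|\Psi'|+\im\Psi\ge c\omega,
\]
and that $B$ is supported inside this interval. Then, for every $\ell$,
\begin{equation}\label{nsp}
\Big|\int Be^{i\Psi}d\xi\Big|\le C_\ell\,d\,(1+\omega)^{-\ell}.
\end{equation}

\begin{lemma}\label{L2}
Let $p$ be as in Theorem 1, and let $\Psi=p\xi+A\gamma(\xi)+iG(\xi)$ on $(0,\xi_0]$, $\xi_0\le1$. Assume that $\gamma$ is real and
\[
\gamma=O_*(\xi^3),\qquad \gamma'\ge c\xi^2,\qquad G=O_*(g),\qquad \re G\ge cg .
\]
Let $B=O_*(m)$ vanish near $\xi_0$, where $m$ is a finite positive combination of terms $\xi^jg^l$. Then, for large $A$ and every $\ell$,
\[
\Big|\int_0^{\xi_0}Be^{i\Psi}d\xi\Big|\le C_\ell\int_0^1\frac{m(\xi)\,d\xi}{(1+\Lambda\xi+g(\xi))^{\ell}} .
\]
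\end{lemma}

\begin{proof}
Split the integral smoothly into dyadic pieces $\xi\sim d$, and put $\omega=|p|d+Ad^3+g(d)$.

We first note that $Ad^3+g(d)$ exceeds any prescribed multiple of $Wd$ once $Wd\ge C_1$, with $C_1$ and $A$ large enough. For $d\ge A^{-1/5}$ this follows from $Ad^2\ge A^{3/5}\gg W$. For $d<A^{-1/5}$ we have $\ln(2/d)\ge\frac15\ln A$, so that $Ad^3+g(d)\ge c(Wd)^2$. Consequently $1+\omega\ge c(1+\Lambda d+g(d))$ for all $d$.

The hypotheses on $G$ give
\[
\xi|\Psi'|+C\im\Psi\ge\xi(p+A\gamma')+g .
\]
The right side is at least $c\omega$ if $p\ge0$. By the preceding remark, the same holds if $-MW\le p<0$ and $Wd\ge C_1$. In these cases \eqref{nsp} applies. In the remaining case $\Lambda d$ is bounded, and it suffices to use $|e^{i\Psi}|\le e^{-cg}$. Summing the pieces proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem 1]
\emph{Step 1: removal of distant rays.} Fix a small $\delta>0$. Let $\phi_0$ be a smooth cutoff supported in $|x-x_m|<\delta$ and equal to 1 for $|x-x_m|\le\delta/2$. By Lemma \ref{L1}(a), $q+AV'\ge c_\delta A$ for $|x-x_m|\ge\delta/2$ and large $A$.

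Write $1-\phi_0=\sum_{j\ne0}\phi_j$. The $\phi_j$ are supported in $|x-x_m|\ge\delta/2$, on intervals of a fixed small length $\delta'$, and have bounded overlap and uniformly bounded derivatives. Put $T_j=\int\phi_je^{iqx}S\,dx$. By \eqref{two},
\begin{equation}\label{Tj}
\|T_j\|^2=2\re\int_0^\infty\! d\xi\int dx\,\phi_j(x+\tfrac\xi2)\phi_j(x-\tfrac\xi2)\,e^{i\xi[q+Av(x,\xi)]-\Omega},
\end{equation}
where $v=[V(x+\frac\xi2)-V(x-\frac\xi2)]/\xi$.

Let $j\ne0$. If $\Omega$ is omitted, \eqref{Tj} equals $|\int\phi_je^{i(qx+AV)}dx|^2=O(A^{-\infty})$. For the difference we use
\[
e^{-\Omega}-1=-\int_0^1\Omega e^{-t\Omega}dt .
\]
The $\xi$ derivative of the real phase $\xi(q+Av)$ is at least $c_\delta A$, whereas $|\partial_\xi\Omega|\le CA\xi\ln(2/\xi)$. If $\delta'$ is small enough, \eqref{nsp} therefore applies on each dyadic interval with $\omega=Ad$. At fixed $x$, the difference is bounded by
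\[
Ce^{-|x|}\sum_d\frac{d\,g(d)}{(1+Ad)^{4}}\le Ce^{-|x|}\,\frac{\eta\ln A}{A^2}\le Ce^{-|x|}\,\frac{W^2}{A^3}.
\]

We sum the norms of the pieces that meet $|x|\le A$, noting that $\int\phi_je^{iqx}dx=O(A^{-\infty})$ for every $j$. The region $|x|>A$ is negligible because $\|1-S(x)\|^2\le\langle\Phi^2\rangle\le CA^2e^{-|x|}$. Hence
\begin{equation}\label{loc}
\|\tilde a+T_0\|\le CWA^{-3/2}.
\end{equation}

\emph{Step 2: integration over $x$.} The function $v$ is smooth and even in $\xi$, with $v=V'+\xi^2V'''/24+O(\xi^4)$. For small $\delta$, the Morse lemma with a parameter gives a substitution $x=X(t,\xi)$, smooth and even in $\xi$, such that $v=v_*(\xi)+t^2/2$. Moreover,
\[
X(0,\xi)=x_m+O_*(\xi^2),\qquad \partial_tX(0,\xi)=b^{-1/2}+O_*(\xi^2),
\]
\[
\gamma(\xi)\equiv\xi[v_*(\xi)-V'(x_m)]=b\xi^3/24+O_*(\xi^5).
\]
Thus
\[
\|T_0\|^2=2\re\int_0^\infty d\xi\,e^{i(p\xi+A\gamma)}\int dt\,e^{iA\xi t^2/2}H_\xi(t),
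\]
\[
H_\xi=\phi_0(X+\tfrac\xi2)\,\phi_0(X-\tfrac\xi2)\,\partial_tX\;e^{-\Omega(X,\xi)} .
\]
We set $H_\xi=0$ for $\xi\ge2\delta$. By Lemma \ref{L1}, each $t$ derivative of $e^{-\Omega}$ is bounded by a polynomial in $g$ times $e^{-cg}$, and so by a constant. Also $g(\xi)\le CW\xi$ for $W\xi\le1$. Therefore
\begin{equation}\label{H}
\|H_\xi\|_{C^4}\le C,\qquad \|H_\xi-H_0\|_{C^4}\le C\min(1,W\xi).
\end{equation}

For functions $H$ supported in a fixed interval, the stationary phase remainder
\[
\mathcal R(\tau,H)=\int e^{i\tau t^2/2}H(t)\,dt-e^{i\pi/4}\sqrt{2\pi/\tau}\,H(0)
\]
is bounded by $C\|H\|_{C^4}\min(\tau^{-1/2},\tau^{-3/2})$. For real $H$, its real part integrates to zero over $\tau>0$. Indeed,
\[
\re\int_0^\infty e^{-\epsilon\tau}\mathcal R(\tau,H)\,d\tau=\int\frac{\epsilon\,[H(t)-H(0)]}{\epsilon^2+t^4/4}\,dt=O(\epsilon^{1/2}),
\]
because the even part of $H(t)-H(0)$ is $O(t^2)$.

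Since $H_0$ is real, we may subtract $\mathcal R(A\xi,H_0)$ from $e^{i(p\xi+A\gamma)}\mathcal R(A\xi,H_\xi)$ under the $\xi$ integral. We have $|e^{i(p\xi+A\gamma)}-1|\le C\min(1,\Lambda\xi)$. Together with \eqref{H}, this bounds the contribution of $\mathcal R$ by
\[
C\int_0^\infty\min(1,\Lambda\xi)\,(A\xi)^{-3/2}d\xi\le C\Lambda^{1/2}A^{-3/2}.
\]
We obtain
\begin{equation}\label{T0}
\frac{\|T_0\|^2}{2\pi}=\sqrt{\frac2{\pi Ab}}\,\re\,e^{i\pi/4}\int_0^{2\delta}\frac{d\xi}{\sqrt\xi}\,\theta(\xi)\,e^{i\Psi_1}+O(\Lambda^{1/2}A^{-3/2}).
\end{equation}
Here $\Psi_1=p\xi+A\gamma+i\Omega(X(0,\xi),\xi)$, and $\theta=1+O_*(\xi^2)$ vanishes near $2\delta$.

\emph{Step 3: integration over $\xi$.} Lemma \ref{L1} gives
\[
\Psi_1-\Psi_0=O_*\big(A\xi^5+(\eta\xi+\xi^2)g\big).
\]
For small $\delta$, all the phases $\Psi_t=(1-t)\Psi_0+t\Psi_1$, $0\le t\le1$, satisfy the hypotheses of Lemma \ref{L2}. We apply the lemma to
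\[
e^{i\Psi_1}-e^{i\Psi_0}=i\int_0^1(\Psi_1-\Psi_0)e^{i\Psi_t}dt .
\]
It shows that replacing $\Psi_1$ by $\Psi_0$ changes the integral in \eqref{T0} by at most
\[
C\Lambda^{-1/2}\big(A\Lambda^{-5}+\eta\Lambda^{-1}+\Lambda^{-2}\big)\le C\Lambda^{1/2}/A .
\]
The last inequality uses $\Lambda^3\ge A$ and $\Lambda^2\ge A\eta$.

Replacing $\theta$ by a fixed cutoff equal to 1 on $[0,\delta]$ costs $O(\Lambda^{-5/2})$, again by Lemma \ref{L2}. On $\xi\ge\delta$ we have $\re\Psi_0'\ge cA\xi^2$ and $\Omega_0\ge0$, and all derivatives of $\Omega_0$ are $O(A)$. Repeated integration by parts then removes the cutoff at a cost $O(A^{-\infty})$. Thus
\[
\|T_0\|^2/2\pi=w_0+O(\Lambda^{1/2}A^{-3/2}).
\]

Finally, Lemma \ref{L2} with $m=\xi^{-1/2}$ gives $\|T_0\|^2\le C(A\Lambda)^{-1/2}$. By \eqref{loc},
\[
\big|\|\tilde a\|^2-\|T_0\|^2\big|\le C\big(WA^{-7/4}\Lambda^{-1/4}+W^2A^{-3}\big)\le C\Lambda^{1/2}A^{-3/2},
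\]
because $W\le\Lambda\le A$.
\end{proof}

\section{Functions related to the potential}

We now prove Lemma \ref{L1}.

\emph{Part (a).} The definition of $V$ gives
\[
V''=V-4\pi f=4\pi f\,(J-1),\qquad J(x)=\int_0^\infty e^{-t-t^2/2u^2}\cosh\frac{xt}{u^2}\,dt .
\]
We have $J(0)<1$, $J'>0$ for $x>0$, and $J(\infty)=\infty$. Hence $J(x_m)=1$ has exactly one positive root, and $b=4\pi f_mJ'(x_m)>0$. Since $V'$ is odd and vanishes at infinity, $x_m$ is its only point of global minimum.

\emph{Part (b).} Let $E=\vec r\cdot\nabla_r+\xi\partial_\xi$. The substitution $\vec r=\xi\vec r\,'$ fixes the singular points of $k$. It shows that $\xi\partial_\xi$ acts on an integral over $d^2r$ as $E+2$ acts on the integrand. In estimates of integrands, $O_*$ will refer to derivatives with respect to $E$ and $x$.

The unscreened form of $k$ is
\[
k_C=\ln\frac{|\vec r-\frac\xi2\vec e_x|}{|\vec r+\frac\xi2\vec e_x|},\qquad Ek_C=0 .
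\]
The operator $E^j$ replaces $K_0(z)$ in $k$ by $(z\partial_z)^jK_0(z)$. For $j\ge1$ this function is bounded. For every $j$ its derivative of order $l\ge1$ is $O(z^{-l}e^{-3z/4})$. Therefore
\[
k=O_*(\hat k),\qquad \hat k=\begin{cases}1+|k_C|,&r<\xi,\\ \xi r^{-1}e^{-3r/4},&r\ge\xi.\end{cases}
\]
By scaling, any power of $\hat k$ has integral $C\xi^2$ over $r<\xi$.

Split $h$ into three parts,
\[
h=\tfrac12t^2+ih_3+h_4,\qquad h_3=t-\sin t,\qquad h_4=1-\cos t-\tfrac12t^2 .
\]
The chain rule gives
\[
h(2\eta k)=O_*(\eta^2\hat k^2),\qquad h_3(2\eta k)=O_*(\eta^3\hat k^3),\qquad h_4(2\eta k)=O_*(\eta^4\hat k^4).
\]
Each derivative of $f(x-r_x)$ is bounded by $e^{-|x|+r}$ times a polynomial in $r$. Inserting these bounds in \eqref{Om} proves (b).

\emph{Part (c).} The function $k$ is odd under $\vec r\to-\vec r$. We may therefore replace $f(x-r_x)$ by $f_+$ in the terms with $t^2/2$ and $h_4$, and by $f_-$ in the term with $h_3$, where
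\[
f_\pm=\tfrac12[f(x-r_x)\pm f(x+r_x)].
\]
For $r\le1$ we have $f_-=O_*(r)$ and $f_+-f(x)=O_*(r^2)$. For $r>1$ their derivatives grow at most polynomially, which is harmless against the decay of $\hat k$. The terms $f_-h_3$ and $(f_+-f)h_4$ thus contribute
\[
O_*\big(\lambda\eta^3\xi^3\ln(2/\xi)\big)=O_*(\eta\xi g),\qquad O_*\big(\lambda\eta^4\xi^4\ln(2/\xi)\big)=O_*(\xi^2g),
\]
respectively. Three terms remain.

(i) Parseval's formula gives $\int k^2d^2r=2\pi[1-\xi K_1(\xi)]$. The term $f(x)\,t^2/2$ therefore contributes $4\pi A\eta f(x)[1-\xi K_1(\xi)]$.

(ii) For $r\ge\xi$, Taylor's formula gives $k=\xi\,\partial_{r_x}K_0+O_*(\xi^3r^{-3}e^{-3r/4})$. In the term $(f_+-f)\,t^2/2$ we may then replace $k$ by $\xi\,\partial_{r_x}K_0$ with an error $O_*(\xi^2g)$. The disc $r<\xi$ changes this term only by $O_*(\lambda\eta^2\xi^4)$.

The Fourier transform of $K_0(r)$ in $r_y$ is $\pi(1+q_y^2)^{-1/2}\exp(-|r_x|\sqrt{1+q_y^2})$. It follows that $\int(\partial_{r_x}K_0)^2dr_y=\pi K_1(2|r_x|)$. The contribution of this term is therefore
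\[
2\pi A\eta f(x)\,\xi^2\cdot2\int_0^\infty\Big[e^{-t^2/2u^2}\cosh\frac{xt}{u^2}-1\Big]K_1(2t)\,dt .
\]

(iii) The functions $(z\partial_z)^j(K_0(z)+\ln z)$ have bounded first derivatives, so $k-k_C=O_*(\xi)$ everywhere. Hence $h_4(2\eta k)-h_4(2\eta k_C)$ is $O_*(\eta^4\xi^4r^{-3})$ for $r\ge\xi$ and $O_*(\eta^4\xi\hat k^3)$ for $r<\xi$. Replacing $k$ by $k_C$ in the term $f(x)h_4$ thus costs $O_*(\lambda\eta^4\xi^3)=O_*(\eta\xi g)$.

For $\tau>0$ the set $k_C>\tau$ is a disc of radius $\xi/(2\sinh\tau)$. Using $\sinh^{-2}\tau=4\sum_{j\ge1}je^{-2j\tau}$, we find
\[
\int h_4(2\eta k_C)\,d^2r=-\pi\eta\xi^2\int_0^\infty\frac{2\eta\tau-\sin2\eta\tau}{\sinh^2\tau}\,d\tau=-2\pi\eta^2\xi^2\sum_{j\ge1}\frac{\eta^2}{j(j^2+\eta^2)} .
\]

Terms (ii) and (iii) add up to $-2\pi A\eta f(x)\xi^2\ln\mu$. With a numerical constant $c_0$,
\begin{equation}\label{K1}
1-zK_1(z)=\tfrac12z^2[\ln(1/z)+c_0]+O_*\big(z^4\ln(2/z)\big).
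\end{equation}
Adding (i) and using \eqref{K1} proves (c). \qed

\section{Results for the differential scattering cross section. Disappearance of the quantum rainbow}

The Gaussian core of $P$ has the width
\[
q_M=(4\pi A\eta f_m\ln W)^{1/2}.
\]
Since $\ln W\asymp\ln A$, we have $W\asymp q_A+q_M$ and $(q_M/q_A)^2\asymp\eta A^{1/3}\ln A$. Let $F_s$ be the convolution of $\Ai^2$ with a centred Gaussian of variance $s^2$:
\begin{equation}\label{F}
F_s(z)=\frac1{2\pi^{3/2}}\re\,e^{i\pi/4}\int_0^\infty t^{-1/2}e^{i(zt+t^3/12)-s^2t^2/2}dt .
\end{equation}

\begin{corollary}
Let $A\to\infty$, with $\eta\in(0,1]$ allowed to vary. The following limits hold locally uniformly in $z$.

(a) If $q_M/q_A\to s<\infty$, then $q_A^2\,w(q_R+q_Az)/2\pi\to F_s(z)$.

(b) If $q_M/q_A\to\infty$, then $(Abq_M)^{1/2}\,w(q_R+q_Mz)\to e^{-z^2/4}D_{-1/2}(z)$, where $D_{-1/2}$ is the parabolic cylinder function.

In particular, $q_A^2\,w(q_R+q_Az)/2\pi$ tends to the continuous potential result $\Ai^2(z)$ if and only if
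\begin{equation}\label{crit}
\eta A^{1/3}\ln A\to0 .
\end{equation}
\end{corollary}

\begin{proof}
Put $\xi=t/W$ in \eqref{w0}. By Lemma \ref{L2}, large $t$ give a uniformly small fraction of the scale $(AW)^{-1/2}$. Small $t$ do so by absolute convergence. For $t$ in a compact subset of $(0,\infty)$, \eqref{K1} gives $\Omega_0=q_M^2\xi^2/2+O(1/\ln A)$. This proves (a).

In case (b) the cubic term also tends to zero. What remains is the Gaussian average of the classical cross section, which is $(2/Ab|p|)^{1/2}$ for $p<0$ and zero for $p>0$. This average is evaluated by
\[
\int_0^\infty t^{-1/2}e^{-(z+t)^2/2}dt=\sqrt\pi\,e^{-z^2/4}D_{-1/2}(z).
\]

If \eqref{crit} fails, then $q_M/q_A$ tends to some $s\in(0,\infty]$ along a subsequence. For finite $s$ the limit $F_s$ has no zeros, unlike $\Ai^2$. For $s=\infty$ we have $q_A^2w\to0$.
\end{proof}

At fixed $\eta$, case (b) always applies. The peak height is then proportional to $L_z^{-3/4}(\ln L_z)^{-1/4}$. Its ratio to the continuous potential value, which is proportional to $L_z^{-2/3}$, tends to zero.

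In the shadow the Airy law decays as $\exp[-\frac43(p/q_A)^{3/2}]$. The full cross section decays much more slowly.

\begin{corollary}
For fixed $\eta$, let $A\to\infty$ with $p\ge A^{1/2}\ln^2A$ and $p=o(A^{2/3})$. Then
\[
w(q)=\frac{3\pi^2}{2\sqrt2}\,\eta f_m\sqrt{\frac Ab}\;(q-q_R)^{-5/2}\,[1+o(1)].
\]
\end{corollary}

\begin{proof}
The error in \eqref{main} is smaller than this expression by a factor $O(p^3/A^2)$. In \eqref{w0} we insert a cutoff at $\xi\sim\delta$, as in Step 3, and expand
\[
e^Y=1+Y+Y^2\int_0^1(1-t)e^{tY}dt,\qquad Y=iAb\xi^3/24-\Omega_0 .
\]
Estimate \eqref{nsp} applies to the phase $p\xi-itY$ with $\omega=pd+t(Ad^3+g(d))\ge pd$. The last term therefore contributes $O(A^2p^{-9/2}\ln^2A)=o(Ap^{-5/2})$ to the integral. The remainder in \eqref{K1} is negligible for the same reason.

The other terms are evaluated, up to $O(A^{-\infty})$, by the Abel-regularized integral
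\[
\int_0^\infty\xi^{\beta-1}e^{ip\xi}d\xi=\Gamma(\beta)\,p^{-\beta}e^{i\pi\beta/2}.
\]
The terms proportional to $1$, $\xi^2$ and $i\xi^3$ vanish under $\re\,e^{i\pi/4}$. Only $2\pi A\eta f_m\xi^2\ln\xi$ survives. Differentiation at $\beta=5/2$ shows that it contributes $2\pi A\eta f_m\cdot\frac38\pi^{3/2}p^{-5/2}$. Multiplying by $(2/\pi Ab)^{1/2}$ gives the result.
\end{proof}

The quantum rainbow is recognized by its supernumerary maxima. In the limiting profile they disappear completely at a finite value of $s$.

\begin{theorem}
There is a number $s_c$, with $\frac12<s_c\le1$, such that $F_s$ has exactly one maximum for $s\ge s_c$ and at least two maxima for $0\le s<s_c$.
\end{theorem}

\begin{proof}
For $s>0$, $F_s$ is positive and analytic, and it vanishes at $\pm\infty$. Convolution with a Gaussian does not increase the number of sign changes of a bounded continuous function \cite{Kar}. Applied to $F_s'$, this shows that a single maximum persists as $s$ increases. The property also passes to limits in $s$. It therefore suffices to prove that $F_1$ has one maximum and that $F_{1/2}$ has at least two.

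\emph{The main peak.} Integration by parts in \eqref{F} gives
\[
F_s'''-4s^2F_s''-4zF_s'-2F_s=0 .
\]
Hence $U=e^{-2s^2z}F_s'$ satisfies
\[
U''-4(z+s^4)U=2e^{-2s^2z}F_s>0 .
\]
The homogeneous equation has the solution $U_0=\Ai(2^{2/3}(z+s^4))$. Its zeros are $z_j=2^{-2/3}a_j-s^4$, where $a_1=-2.3381\ldots$ and $a_2=-4.0879\ldots$ are the first two zeros of $\Ai$.

On $[z_1,\infty)$ the Wronskian $U'U_0-UU_0'$ increases to zero, so it is negative. Thus $U/U_0$ is strictly decreasing, and $F_s'$ has at most one zero on $(z_1,\infty)$. Evaluating the Wronskian at $z_1$ also gives $F_s'(z_1)>0$.

\emph{The case $s=1$.} Here $z_1<-2.47$, so it is enough to show that $F_1'(-y)>0$ for $y\ge2.47$. Differentiate \eqref{F}. Deform the contour to run from $0$ to $-2i$, then horizontally to $t_0=2\sqrt{y-1}-2i$, and then along $t_0+\rho e^{i\pi/6}$, $\rho\ge0$.

The first segment contributes to $2\pi^{3/2}F_1'(-y)$ the amount
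\[
\int_0^2\tau^{1/2}e^{-y\tau+\tau^2/2-\tau^3/12}d\tau\ge y^{-3/2}\int_0^{4.94}\tau^{1/2}e^{-\tau}d\tau\ge0.86\,y^{-3/2}.
\]
With $t=\tau-2i$, the exponent in \eqref{F} becomes $\frac43-2y+i[\tau^3/12-(y-1)\tau]$. On the horizontal segment, $\tau$ is real and $|t|\le2\sqrt y$. On the ray, the exponential has modulus at most $e^{4/3-2y-\rho^2/2}$, and $|t|^{1/2}\le(2\sqrt y)^{1/2}(1+\rho/6)$. Therefore
\[
2\pi^{3/2}F_1'(-y)\ge0.86\,y^{-3/2}-\sqrt2\,y^{1/4}\big(2\sqrt{y-1}+1.42\big)e^{4/3-2y}.
\]
At $y=2.47$ the first term exceeds $0.22$ and the second is below $0.19$. For $y\ge2.47$ the ratio of the second term to the first decreases, since its logarithmic derivative is below $0.71+0.22-2$. So $F_1$ has one maximum.

\emph{The case $s=\frac12$.} We use the identity \cite{VS}
\[
\Ai^2(z)=\frac{2^{-1/3}}{\pi}\int_0^\infty\tau^{-1/2}\Ai\big(2^{2/3}(z+\tau)\big)\,d\tau .
\]
Gaussian averaging replaces $\Ai(2^{2/3}z)$ by $e^{2s^2z+4s^6/3}U_0(z)$, as follows by completing the cube in the Airy integral. Differentiate at $z_2$ and integrate by parts. Then $F'_{1/2}(z_2)$ is a positive multiple of
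\[
I=\int_0^\infty m(t)\Ai(a_2+t)\,dt,\qquad m(t)=t^{-3/2}\exp(2^{-5/3}t).
\]
We need the tabulated values \cite{AbS}
\[
a_2'=-3.2482,\qquad \Ai(a_2')=-0.4190,\qquad \int_{a_1}^\infty\Ai(z)\,dz=1.274,
\]
where $a_2'$ is the point of minimum between $a_2$ and $a_1$.

On $(a_2,a_1)$ the function $\Ai$ is negative and convex. It lies below the broken line joining its endpoints to its minimum. On the corresponding interval of $t$ we have $m(t)\ge t^{-3/2}$ and $m(t)\ge0.749$. This part of $I$ is therefore at most
\[
-0.419\Big(\frac2{\sqrt{0.84}}+0.749\cdot\frac{0.91}2\Big)<-1.05 .
\]
Since $m$ is log-convex, its endpoint values give $m\le0.75$ on $[a_1-a_2,10]$. This interval contributes at most $0.75\cdot1.275<0.96$. The range $t>10$ contributes less than $10^{-3}$, because $\Ai(z)\le e^{-2z^{3/2}/3}$ for $z\ge1$.

Thus $F'_{1/2}(z_2)<0<F'_{1/2}(z_1)$. There is one maximum to the left of $z_2$ and another to the right of $z_1$.
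\end{proof}

By Corollary 1, if $q_M/q_A\to s<s_c$, the cross section \eqref{w} itself has a supernumerary maximum for large $A$. For $s\ge s_c$ it tends to a profile with a single peak. The boundary $q_M=s_cq_A$ is
\[
nRL_z\,\ln^3W=\frac{s_c^6\,b^2}{4(4\pi f_m)^3\,\eta^4}.
\]
Up to the logarithm, and at fixed $u/R$, the critical value of $nRL_z$ falls as $Z^{-4}$.

For silicon we take $\eta=0.102$ and $u/R\approx0.39$. A hand evaluation of $J(x_m)=1$ gives $x_m\approx1.6u$, $f_m\approx0.28$ and $b\approx12$. Then $q_M/q_A\approx0.6$ at $nRL_z=100$ and $q_M/q_A\approx1.1$ at $nRL_z=1000$. The thickest target considered in \cite{SK}, which shows many oscillations in the continuous potential, thus falls on the single-peak side of the threshold. This estimate is only indicative, because the Gaussian limit is approached logarithmically. At finite thickness one should use \eqref{w0}, which retains the logarithmic corrections.

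\section*{Conclusions}

The rainbow cross section of a crystalline plane has been obtained in the eikonal approximation with incoherent scattering included to all orders. It is given by the single integral \eqref{w0}, with the screening momentum \eqref{mu}. Its error relative to the peak is $O(\sqrt{\ln A/A})$, uniformly in the coupling.

The continuous potential gives the correct asymptotic profile precisely under condition \eqref{crit}. As the target becomes thicker, the supernumerary maxima disappear at $q_M/q_A=s_c$, and the peak then approaches a parabolic cylinder profile. On the shadow side the cross section falls as $(q-q_R)^{-5/2}$.

The results concern the $q_y$-integrated elastic cross section of the model of \cite{SK}. Applying them requires an energy high enough for the eikonal conditions stated there. Ordering of atoms within the plane and inelastic collisions with electrons have not been included, and $s_c$ has been bounded but not determined exactly.

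\end{document}
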